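\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathscr R}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\nn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}

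\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Characteristic cycles without a support condition]{Specialization and semicontinuity of characteristic cycles without a support condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tan proved that the characteristic multiplicities of a family of holonomic modules are upper semicontinuous when the relative characteristic variety lies in a fixed product, and deduced a conjecture of Schulze and Walther on $A$-hypergeometric systems. We compute the change of the characteristic cycle under specialization for every family of holonomic modules over the Weyl algebra and every rational weight with commutative graded ring. The formula has a correction term coming from finitely many non-conic cycles. It gives upper semicontinuity, in all homological degrees, whenever the relative characteristic variety has fibers of the expected dimension. We show that this condition is necessary and sufficient for the correction to vanish, both for a single nonnegative weight and for all projective weights at once. In particular, a flat family with constant characteristic cycle is relative holonomic. We also extend the semicontinuity theorem for $A$-hypergeometric systems to every family with contiguity relations, to all such weights, and to the full characteristic cycle of Gevrey irregularity.
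\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

When a holonomic system depends on parameters, its characteristic cycle can jump for two reasons. The family may fail to be flat, as happens at the rank-jumping parameters of a hypergeometric system. A leading coefficient may also vanish, as happens in a singular perturbation. In this paper, we compute both effects and determine when the second one is absent.

Put $D=\C[x_1,\ldots,x_n]\langle\partial_1,\ldots,\partial_n\rangle$ and $W=\C[x,\xi]$. A \emph{weight} is a vector $L=(u,v)\in\Q^n\times\Q^n$ with $u_j+v_j>0$ for all $j$. Giving $x_j$ and $\partial_j$ the degrees $u_j$ and $v_j$ defines a filtration with $\gr^LD=W$. The weight is \emph{projective} if $u_j+v_j$ does not depend on $j$. Examples are the order weight $F=(0,\one)$ and the weights $L(r)=F+(r-1)V$ with $r\in\Q_{\ge1}$, where $V$ has entry $-1$ at $x_n$, entry $1$ at $\partial_n$, and zeros elsewhere.

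Let $B$ be a finitely generated commutative $\C$-algebra, and write $S=\Spec B$ and $D_B=D\otimes_\C B$. A \emph{family} is a finitely generated $D_B$-module $M$ whose fibers $M_\beta$ at closed points are holonomic. Placing $B$ in degree zero defines its relative characteristic variety $\Ch^L(M)\subseteq\A^{2n}\times S$. For an irreducible $\Lambda\subseteq\A^{2n}$ of dimension $n$, let
\[
\mu_j^{L,\Lambda}(\beta)=\text{the coefficient of $\Lambda$ in }\CC^L\bigl(\Tor_j^B(M,\kappa(\beta))\bigr).
\]

The motivating example is the $A$-hypergeometric system
\[
M_A(\beta)=D\big/\bigl(DI_A+\textstyle\sum_{i=1}^dD(E_i-\beta_i)\bigr),\qquad E_i=\sum_ja_{ij}x_j\partial_j,
\]
where $A\in\Z^{d\times n}$ has rank $d$ and $I_A\subseteq\C[\partial]$ is its toric ideal. Suppose that $\N A$ is pointed. Upper semicontinuity of the rank is due to Matusevich, Miller, and Walther \cite{MMW05}. Schulze and Walther described $\Ch^L(M_A(\beta))$ for projective $L$ and conjectured that each $\mu_0^{L,\Lambda}$ is upper semicontinuous \cite[Conjecture~4.27]{SW08}. After partial results of Berkesch and Fern\'andez-Fern\'andez \cite{BFF20}, Tan proved the conjecture \cite[Theorem~1.1]{Tan26}. Tan derived it from a theorem for projective weights \cite[Theorem~1.2]{Tan26} whose hypothesis is the \emph{product support condition}
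\begin{equation}\label{eq:product}
\Ch^L(M)\subseteq(\Lambda_1\cup\cdots\cup\Lambda_q)\times S,\qquad\dim\Lambda_i=n.
\end{equation}
For $M_A(\beta)$, this condition is checked there by means of the combinatorial description in \cite{SW08}.

Our first result shows that contiguity is the only feature of $M_A(\beta)$ that is needed. Let $B=\C[b_1,\ldots,b_d]$. A \emph{contiguity operator} with shift $a\in\C^d$ on a $D_B$-module $M$ is an injective $D$-linear map $c:M\to M$ such that $c(f(b)m)=f(b+a)c(m)$ for $f\in B$. We call a finitely generated $M$ \emph{contiguous} if the shifts of its contiguity operators span $\C^d$ and $M_\beta$ is holonomic for a Zariski dense set of $\beta$.

\begin{theorem}\label{thm:contiguous}
Let $M$ be contiguous and let $L$ be any weight. Then all fibers $M_\beta$ are holonomic, and $\Ch^L(M_\beta)$ is independent of $\beta$. For each of its components $\Lambda$ and each $j\ge0$, the functions
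\[
\mu_j^{L,\Lambda}\qquad\text{and}\qquad\mu_j^{L,\Lambda}-\mu_{j-1}^{L,\Lambda}+\cdots+(-1)^j\mu_0^{L,\Lambda}
\]
are Zariski upper semicontinuous on $\C^d$. This applies to $M_A(\beta)$ for every integer matrix $A$ of rank $d$, pointed or not.
\end{theorem}

Bernstein--Sato modules and the systems satisfied by arbitrary Euler integrals are also contiguous; see Example~\ref{ex:contiguous}. For general families, we allow the characteristic components to move. We say that $M$ is \emph{$L$-equidimensional} if $\dim\Ch^L(M)_\beta\le n$ at every closed point $\beta$.

\begin{theorem}\label{thm:general}
If a family is $L$-equidimensional, then every $\mu_j^{L,\Lambda}$ is Zariski upper semicontinuous on the closed points of $S$.
\end{theorem}

Both statements come from a formula that needs no hypothesis on the family. An \emph{arc at $\beta$} is a morphism $\gamma:\Spec R\to S$ sending the closed point to $\beta$, where $R$ is the local ring at a closed point of a smooth complex curve. We write $t$ for a uniformizer, $K$ for $\Frac R$, and $\spc$ for the specialization of cycles from $\A^{2n}_K$ to $\A^{2n}$. Under \eqref{eq:product}, Tan proved \cite[Theorem~3.1]{Tan26} that
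\begin{equation}\label{eq:tan}
\CC^L(M_\beta)-\spc\CC^L(M_K)=\CC^L\bigl(\Tor_1^R(M_R,\C)\bigr).
\end{equation}
For rational $\rho>0$, the operators $t^{\rho u_j}x_j$ and $t^{\rho v_j}\partial_j$ commute in the limit $t\to0$. In this limit $M_K$ defines an effective $n$-cycle $Z_{\rho L}=Z_{\rho L}(\gamma)$ on $\A^{2n}$, its \emph{spectral cycle}. All but finitely many of these cycles are \emph{$L$-conic}, that is, stable under the action of $\C^*$ with weights proportional to $L$. For a cycle $Z$, put $\ini_{\pm L}Z=\lim_{c\to0}c^{\pm L}Z$.

\begin{theorem}\label{thm:formula}
For every family $M$, every weight $L$, and every arc $\gamma$ at $\beta$,
\begin{equation}\label{eq:formula}
\CC^L(M_\beta)-\spc\CC^L(M_K)=\CC^L\bigl(\Tor_1^R(M_R,\C)\bigr)-\Delta^L,
\end{equation}
where $\Delta^L=\sum_{\rho>0}(\ini_LZ_{\rho L}-\ini_{-L}Z_{\rho L})$. Moreover, the spectral cycles of all arcs at $\beta$ sweep out the fiber of the relative characteristic variety:
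\begin{equation}\label{eq:sweep}
\Ch^L(M)_\beta=\bigcup_\gamma\ \bigcup_{\rho>0}\ \C^*\cdot|Z_{\rho L}(\gamma)|.
\end{equation}
\end{theorem}

The terms of $\Delta^L$ have both signs, so they could cancel. The next theorem excludes this and gives a converse to the semicontinuity theorem. Let $Q$ denote the quotient of $M_R$ by its $R$-torsion.

\begin{theorem}\label{thm:converse}
For a family $M$, a closed point $\beta$, and a weight $L$, consider the following conditions.
\begin{enumerate}
\item[(a)] $\dim\Ch^L(M)_\beta\le n$.
\item[(b)] $\Ch^L(M)_\beta=\Ch^L(M_\beta)$.
\item[(c)] On every arc at $\beta$, all the cycles $Z_{\rho L}$ are $L$-conic.
\item[(d)] On every arc at $\beta$, formula \eqref{eq:tan} holds.
\item[(e)] On every arc at $\beta$, we have $\CC^L(Q/tQ)\ge\spc\CC^L(Q_K)$.
\end{enumerate}
Then $\mathrm{(a)\Leftrightarrow(b)\Leftrightarrow(c)\Rightarrow(d)\Rightarrow(e)}$. If $L$ has nonnegative entries, all five conditions are equivalent.

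Let $\mathcal C$ be the set of all weights, the set of projective weights, or $\{L(r):r\ge1\}$. Then \textup{(a)} holds for every $L\in\mathcal C$ if and only if \textup{(d)} holds for every $L\in\mathcal C$.
\end{theorem}

Thus, for a nonnegative weight, the equidimensional families form the largest class that is closed under pullbacks and quotients and in which cycles never decrease under specialization. For a single weight with a negative entry, (d) need not imply (a); see Example~\ref{ex:negative}. For flat families, the product support condition can now be read from the fibers.

\begin{corollary}\label{cor:flat}
Let $M$ be a $B$-flat family, with $S$ connected. Let $\mathcal C$ consist of one nonnegative weight, or be one of the three sets in Theorem~\ref{thm:converse}. Then \eqref{eq:product} holds for every $L\in\mathcal C$ if and only if $\CC^L(M_\beta)$ is independent of $\beta$ for every $L\in\mathcal C$.
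\end{corollary}

We finally consider irregularity along $Y=\{x_n=0\}\subset X=\C^n$. Let $\OO_{\widehat{X|Y}}(s)$ be the sheaf of Gevrey series of order $s$ along $Y$, so that $s=1$ gives the convergent series. For a holonomic module $N$ and real numbers $1\le a<s$, put
\[
I_{a,s}(N)=\mathbf R\mathcal Hom_{\mathcal D_X}\bigl(N^{\mathrm{an}},\OO_{\widehat{X|Y}}(s)/\OO_{\widehat{X|Y}}(a)\bigr)[n-1].
\]
This is a perverse sheaf on $Y$ \cite{Meb90}. For $N=M_A(\beta)$ with $\N A$ pointed, its generic rank is upper semicontinuous by \cite[Theorem~1.3]{Tan26}. That rank is one coefficient of its characteristic cycle.

\begin{theorem}\label{thm:gevrey}
If $M$ is contiguous, every coefficient of $\CC(I_{a,s}(M_\beta))$ is Zariski upper semicontinuous in $\beta$.
\end{theorem}

Several ingredients have earlier sources. For $L=F$, conditions \eqref{eq:product} and (b) correspond to the two notions of relative holonomicity used in \cite{Mai16} and in \cite{Sab87,Wu22}. Restriction formulas for cycles in this proper situation appear in \cite{Gin86,BVWZ21,Wu22}. The translation argument in the proof of Theorem~\ref{thm:contiguous} is the one used by Maisonobe \cite{Mai16} for Bernstein--Sato modules and the order filtration. The spectral cycles are governed by a Gr\"obner complex, as in \cite[Section~2.5]{MS15}; see \cite{ACG00} for the Gr\"obner fan of a $D$-module and \cite{Hsi26} for Weyl algebras over valued fields. Their wall-crossing is modeled on Laurent's theory of slopes \cite{Lau87}. Corollary~\ref{cor:flat} is similar in spirit to the Deligne--Laumon criterion for local acyclicity on relative curves \cite{Laum81}. The main new points are the correction term in \eqref{eq:formula}, the description \eqref{eq:sweep}, and the converse implications in Theorem~\ref{thm:converse}.

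Section~\ref{sec:filtered} collects facts on filtrations and cycles. We prove \eqref{eq:formula} in Section~\ref{sec:dvr} and \eqref{eq:sweep} in Section~\ref{sec:arcs}. Theorem~\ref{thm:general} is deduced in Section~\ref{sec:usc}, and the converse is proved in Section~\ref{sec:converse}. Sections~\ref{sec:contiguous} and~\ref{sec:gevrey} treat contiguous families and their irregularity.

\section{Weights, families, and cycles}\label{sec:filtered}

We identify $D$ with $W$ as a vector space by writing the $x_j$ to the left, and we denote the generators of either ring by $z_1,\ldots,z_{2n}$. Finite means finitely generated. For $\theta\in\Q^{2n}$ and an element $p$ of $D_B^\ell$ or $W_B^\ell$, let $\ini_\theta p$ be the sum of the terms $cz^\alpha e_i$ of $p$ with $\theta\cdot\alpha$ maximal. For a subspace $N$, let $\ini_\theta N$ be the span of these forms, and let $N_{\le m}$ be the part of $N$ of total degree at most $m$.

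Let $M=D_B^\ell/N$, and scale the weight $L$ to be integral. The Rees algebra $\RR\subseteq D_B[h^{\pm1}]$ is generated over $B[h]$ by the elements $h^{L_i}z_i$. It is free over $B[h]$ on the monomials $(h^Lz)^\alpha$, it is Noetherian, and $\RR/h\RR=W_B$. The Rees module $\sM$ is the image of $\RR^\ell$ in $M[h^{\pm1}]$. We set
\[
\gr^LM=\sM/h\sM=W_B^\ell/\ini_LN,\qquad\Ch^L(M)=\Supp\gr^LM.
\]
Suppose that $M$ is holonomic over a field. Since $\dim(\ini_LN)_{\le m}\ge\dim N_{\le m}$, the module $\gr^LM$ has dimension at most $n$. We put $\CC^L(M)=[\gr^LM]_n$, where $[G]_n$ denotes the $n$-dimensional cycle of a module $G$.

We use two standard facts; see \cite[Section~1]{Gin86}, \cite[Section~4.1]{SW08}, and \cite[Section~2]{Tan26}. Their proofs involve only the properties of $\RR$ just listed, so $L$ need not be projective.
\begin{enumerate}
\item[(F1)] $\Ch^L$ and $\CC^L$ do not depend on the presentation. In a short exact sequence, $\Ch^L$ of the middle term is the union of the other two, and $\CC^L$ is additive.
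\item[(F2)] For $B\to B'$, the map $(\gr^LM)\otimes_BB'\to\gr^L(M\otimes_BB')$ is surjective. It is bijective if $\Tor_1^B(\gr^LM,B')=0$.
\end{enumerate}
For a homomorphism from $B$ to a field $k$, we write $M_k=M\otimes_Bk=D_k^\ell/N_k$.

\begin{lemma}\label{lem:generic}
Let $B$ be a domain and $M$ a finite $D_B$-module. There is a nonzero $f\in B$ such that $M_f$ is $B_f$-flat, each $(N_f)_{\le m}$ is a direct summand of $(D^\ell_{B_f})_{\le m}$, and
\[
\gr^LM_k=(\gr^LM)\otimes_Bk,\qquad(N_k)_{\le m}=(N_f)_{\le m}\otimes_{B_f}k
\]
for every $m$ and every field-valued point $B_f\to k$.
\end{lemma}

\begin{proof}
By generic freeness, choose $f$ so that the graded modules of $M_f$ for $L$ and for the total degree are flat. The first equality follows from (F2). The filtration $F_mM_f$ by total degree has finite projective quotients, so $M_f$ is flat and each $F_mM_f$ is a projective direct summand of it. Hence the surjection $(D^\ell_{B_f})_{\le m}\to F_mM_f$ splits, and $F_mM_f\otimes k\to M_k$ is injective. This gives the remaining assertions.
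\end{proof}

Applying the lemma to the closure of a point and comparing Hilbert functions, we see that a family has holonomic fibers at all field-valued points.

\begin{lemma}\label{lem:artin-rees}
Let $\sA$ be a Noetherian ring, $\nn$ an ideal generated by central elements, and $E'\subseteq E$ finite $\sA$-modules. Then $E'/\nn E'$ has a finite filtration by subquotients of $E/\nn E$.
\end{lemma}

\begin{proof}
The ring $\bigoplus\nn^k$ is a quotient of a polynomial ring over $\sA$, so it is Noetherian. The Artin--Rees argument gives $E'\cap\nn^kE\subseteq\nn E'$ for some $k$. Thus $E'/\nn E'$ is a subquotient of $E/\nn^kE$, which is filtered by finitely many quotients of $E/\nn E$.
\end{proof}

In particular, subquotients of families are families. Let $B'$ be a quotient of a polynomial ring $B[y]$. Resolving $B'$ over $B[y]$ exhibits $\Tor_j^B(M,B')$ as a subquotient of a finite sum of copies of $M[y]$. If $M$ is a family, this module is therefore a family over $B'$, and
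\begin{equation}\label{eq:tor-support}
\Ch^L\bigl(\Tor_j^B(M,B')\bigr)\subseteq\Ch^L(M)\times_S\Spec B'.
\end{equation}

We also need the following well-known degree bound.

\begin{lemma}\label{lem:bound}
Given $\ell$ and a function $H:\N\to\N$, there is an integer $m_0$ with the following property. Let $J_m\subseteq W^\ell_{\le m}$ be subspaces of dimension $H(m)$ with $J_m+\sum_iz_iJ_m\subseteq J_{m+1}$ for all $m$. Then equality holds for $m\ge m_0$.
\end{lemma}

\begin{proof}
The sum $\bigoplus J_mw^m$ is a graded submodule, with Hilbert function $H$, of a free module of rank $\ell$ over $\C[w,wz_1,\ldots,wz_{2n}]$. We must bound the degrees of its generators. Passing to a Gr\"obner basis, it suffices to show that only finitely many monomial submodules have Hilbert function $H$. There are finitely many choices in each degree. Hence an infinite sequence of distinct ones would have a subsequence that stabilizes in each degree, with a limit $J$. As $J$ is finitely generated, almost all terms of the subsequence contain $J$. They equal $J$ because the Hilbert functions agree, a contradiction.
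\end{proof}

Let $R$ and $K$ be as for an arc. The map $\spc$ sends an $n$-dimensional subvariety of $\A^{2n}_K$ to the cycle of the special fiber of its closure in $\A^{2n}_R$. That fiber is empty or of pure dimension $n$. If $G$ is a finite $W_R$-module without $R$-torsion and $\dim G_K\le n$, then
\begin{equation}\label{eq:sp}
[G/tG]_n=\spc[G_K]_n;
\end{equation}
see \cite[Section~20.3 and Lemma~A.2.7]{Ful98}. For $\theta\in\Z^{2n}$ and an $n$-cycle $Z$ on $\A^{2n}$, put $\ini_\theta Z=\spc(t^\theta Z_K)$. For rational $\theta$ we use a positive integral multiple. If $\dim W^\ell/J\le n$, then \eqref{eq:sp} gives
\begin{equation}\label{eq:in}
[W^\ell/\ini_\theta J]_n=\ini_\theta[W^\ell/J]_n.
\end{equation}
The cycle $\ini_\theta Z$ is $\theta$-conic, and it equals $Z$ when $Z$ is $\theta$-conic. If $Z$ is $\theta'$-conic, then so is $\ini_\theta Z$, and $\ini_{\theta+c\theta'}Z=\ini_\theta Z$ for $c\in\Q$. We abbreviate
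\[
\delta_\theta Z=\ini_\theta Z-\ini_{-\theta}Z.
\]

\section{Specialization along an arc}\label{sec:dvr}

Fix a family $M$, with $\ell$ generators, and an arc at $\beta$. In this section $N$ denotes $N_K$, so that $M_K=D_K^\ell/N$.

\subsection{Spectral cycles}

For $c\in K^*$, let $\lc(c)\in\C^*$ be the residue of $t^{-\ord c}c$. For $\omega\in\Q^{2n}$ and $p=\sum c_{\alpha,i}z^\alpha e_i$ in $D_K^\ell$ or $W_K^\ell$, put
\[
\sigma_\omega p=\sum\lc(c_{\alpha,i})z^\alpha e_i\in W^\ell,
\]
where the sum runs over the terms that maximize $\omega\cdot\alpha-\ord c_{\alpha,i}$. For a $K$-subspace $E$, let $\sigma_\omega E$ be the $\C$-span of these forms.

\begin{definition}\label{def:spectral}
For a weight $\omega$, put $J_\omega=\sigma_\omega N$. The \emph{spectral cycle} at $\omega$ is $Z_\omega=[W^\ell/J_\omega]_n$.
\end{definition}

Since $\omega$ is a weight, commutators lower the degree. Thus $\sigma_\omega(z_ip)=z_i\sigma_\omega p$, and $J_\omega$ is a $W$-submodule.

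Adjoining $t^{1/q}$ to $K$, with order $1/q$, does not change $\sigma_\omega E$. Indeed, the orders of the coefficients in different summands of $\sum_{0\le k<q}t^{k/q}p_k$ are distinct modulo $\Z$, so no leading terms cancel. After such an extension the monomials $(t^\omega z)^\alpha e_i$ are defined. Then $\sigma_\omega E$ is obtained by intersecting $E$ with their span over the valuation ring and reducing modulo the maximal ideal.

\begin{proposition}\label{prop:pure}
The support of $W^\ell/J_\omega$ is empty or of pure dimension $n$. In particular, it equals $|Z_\omega|$.
\end{proposition}

\begin{proof}
Let $R'$ be the valuation ring of an extension as above, with uniformizer $\pi$ and fraction field $K'$. Let $\sA\subseteq D_{K'}$ be generated over $R'$ by the $t^{\omega_i}z_i$, and let $\sN$ be the image of $\sA^\ell$ in $M_{K'}$. The ring $\sA$ is Noetherian, $\sA/\pi\sA=W$, and $G:=\sN/\pi\sN=W^\ell/J_\omega$. Put $\sE^i=\Ext^i_\sA(\sN,\sA)$. Since $\pi$ is injective on $\sN$, there are exact sequences
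\[
0\longrightarrow\sE^i/\pi\sE^i\longrightarrow\Ext^i_W(G,W)\longrightarrow(0:_{\sE^{i+1}}\pi)\longrightarrow0.
\]

Let $\mathfrak q$ be a minimal prime of $G$, of height $j$. As $W_{\mathfrak q}$ is regular, the middle term is nonzero at $\mathfrak q$ exactly for $i=j$. The sequence for $i=j+1$ shows that $\sE^{j+1}/\pi\sE^{j+1}$ vanishes at $\mathfrak q$. By Lemma~\ref{lem:artin-rees}, so does $0:_{\sE^{j+1}}\pi$. Hence $\sE^j/\pi\sE^j$ does not vanish at $\mathfrak q$. On the other hand, the sequence for $i=j-1$ shows that $0:_{\sE^j}\pi$ vanishes there.

A module killed by a power of $\pi$ is filtered by submodules of the kernel of $\pi$. Consequently no power of $\pi$ kills $\sE^j$, and $\Ext^j_{D_{K'}}(M_{K'},D_{K'})\ne0$. Since $M_{K'}$ is holonomic, this forces $j=n$ \cite[Chapter~2]{Bjo79}.
\end{proof}

For a constant family we have $J_L=\ini_LN_\beta$. We recover the purity of $\Ch^L$ for holonomic modules over $\C$; compare \cite{Smi01}.

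\begin{proposition}\label{prop:walls}
There is a finite arrangement of rational affine hyperplanes such that $Z_\omega$ depends only on the relatively open face containing the weight $\omega$. Let $\omega$ and $L$ be weights and let $\theta\in\Q^{2n}$. For all sufficiently small rational $\epsilon>0$,
\begin{equation}\label{eq:walls}
Z_{\omega+\epsilon\theta}=\ini_\theta Z_\omega,\qquad
Z_{\epsilon L}=\CC^L(Q/tQ),\qquad
Z_{L/\epsilon}=\spc\CC^L(M_K).
\end{equation}
In particular, $Z_\omega$ is $\theta$-conic whenever $\theta$ is parallel to the face of $\omega$.
\end{proposition}

\begin{proof}
Let $E=N_{\le m}$. Its Pl\"ucker coordinates $p_I$ are indexed by sets $I$ of monomials; let $\alpha_I$ be the sum of the exponents in $I$. The description of $\sigma_\omega E$ as a reduction shows that $\dim_\C\sigma_\omega E=\dim_KE$. It also shows that $\sigma_\omega E$ has Pl\"ucker coordinate $\lc(p_I)$ when $I$ maximizes $\omega\cdot\alpha_I-\ord p_I$, and zero otherwise. Thus $\sigma_\omega E$ depends only on the ordering of finitely many affine functions of $\omega$. Maximizing in two steps gives
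\begin{equation}\label{eq:finite-walls}
\sigma_{\omega+\epsilon\theta}E=\ini_\theta\sigma_\omega E,\qquad
\sigma_{\epsilon L}E=\ini_L\sigma_0E,\qquad
\sigma_{L/\epsilon}E=\sigma_0\ini_LE
\end{equation}
for $\epsilon$ below a bound that may depend on $m$.

Apply Lemma~\ref{lem:bound} with $H(m)=\dim_KN_{\le m}$. For a weight $\omega$, all the spaces $\sigma_\omega N_{\le m}$ are determined by those with $m\le m_0$. Hence they depend only on the face of $\omega$ in one finite arrangement. Each of $\omega+\epsilon\theta$, $\epsilon L$, and $L/\epsilon$ stays in a single face for small $\epsilon$, so the bound in \eqref{eq:finite-walls} can be chosen independently of $m$. Taking unions, we obtain \eqref{eq:finite-walls} for $E=N$.

The first identity in \eqref{eq:walls} now follows from \eqref{eq:in}. The second holds because $Q=D_R^\ell/(N\cap D_R^\ell)$, so that $Q/tQ=D^\ell/\sigma_0N$. The third is \eqref{eq:sp} for $G=W_R^\ell/(\ini_LN\cap W_R^\ell)$.
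\end{proof}

\subsection{The specialization formula}

\begin{proof}[Proof of \eqref{eq:formula}]
By Proposition~\ref{prop:walls}, the cycle $Z_{\rho L}$ is constant and $L$-conic on the intervals between finitely many rational values of $\rho$. As $\rho$ increases through such a value, it changes from $\ini_{-L}Z_{\rho L}$ to $\ini_LZ_{\rho L}$. Adding the changes and using the values at the two ends, we find
\begin{equation}\label{eq:defect}
\spc\CC^L(M_K)-\CC^L(Q/tQ)=\Delta^L.
\end{equation}

The torsion submodule $T\subseteq M_R$ is treated as in \cite[Section~3]{Tan26}. The sequence $0\to T/tT\to M_\beta\to Q/tQ\to0$ is exact because $Q$ is flat. Thus $T/tT$ is holonomic. A power of $t$ kills $T$, so $T$ is a holonomic $D$-module too. By additivity, the kernel and the cokernel of $t$ on $T$ have the same cycle. The kernel is $\Tor_1^R(M_R,\C)$, and therefore
\[
\CC^L(M_\beta)=\CC^L(Q/tQ)+\CC^L\bigl(\Tor_1^R(M_R,\C)\bigr).
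\]
Together with \eqref{eq:defect}, this proves \eqref{eq:formula}.
\end{proof}

\begin{example}\label{ex:wkb}
Let $n=1$, let $p,q\in\C[x]$ be nonzero and coprime, and take $M_R=D_R/D_R(tp\partial-q)$. The only non-conic cycle $Z_{\rho F}$ is the curve $p\xi=q$, which occurs at $\rho=1$. Hence
\[
\Delta^F=[\xi=0]+[p=0]-[q=0].
\]
The case $p=q=1$ is the family excluded by \eqref{eq:product} in \cite[Example~2.7]{Tan26}.
\end{example}

\section{Arcs and the relative characteristic variety}\label{sec:arcs}

We now prove \eqref{eq:sweep}, as an equality of sets of closed points. Take $L$ integral, and denote the right-hand side by $\Xi$.

Write $M=D_B^\ell/N$. If $p\in N$ and $\ini_Lp$ has nonzero value at $\beta$, then this value equals $\sigma_{\rho L}(\gamma^*p)$ for every $\gamma$ and $\rho$. Hence $W^\ell/J_{\rho L}$ is a quotient of $(\gr^LM)\otimes\kappa(\beta)$. The support of the latter is the $L$-conic set $\Ch^L(M)_\beta$, so $\Xi\subseteq\Ch^L(M)_\beta$.

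For the other inclusion we must construct arcs. We obtain them from a blow-up of $S\times\A^1$, following the idea of flattening by blow-ups \cite{RG71}.

\begin{proposition}\label{prop:arcs}
Let $B$ be a domain, $M$ a family without $B$-torsion, and $U\subseteq S$ a dense open set. Every closed point $y\in\Ch^L(M)_\beta$ lies in $\C^*\cdot|Z_{\rho L}(\gamma)|$ for some $\rho>0$ and some arc $\gamma$ at $\beta$ whose generic point maps to $U$.
\end{proposition}

\begin{proof}
Shrink $U$ so that Lemma~\ref{lem:generic} applies. The function $H(m)=\dim_k(N_k)_{\le m}$ is then the same at all field-valued points of $U$. Let $m$ be the bound given by Lemma~\ref{lem:bound}, and put $P=W^\ell_{\le m}$ and $C=B[h]$. Let $\nn\subset C$ be the ideal of $(\beta,0)$.

Embed $P\otimes C$ in $\RR^\ell$ by $z^\alpha e_i\mapsto(h^Lz)^\alpha e_i$. Over $U\times\C^*$, the kernel of $P\otimes C\to\sM$ is the subbundle spanned by $N_{\le m}$. It defines a morphism from $U\times\C^*$ to a Grassmannian of $P$. Let $S'$ be the closure of its graph in the product of $\Spec C$ and the Grassmannian. This variety is projective and birational over $\Spec C$, so it is the blow-up of a nonzero ideal $I$ \cite[Theorem~II.7.17]{Har77}.

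Let $e\in S'$ be a closed point over $\nn$, and let $P_e\subseteq P$ be the corresponding subspace. Choose an arc in $S'$ at $e$ whose generic point lies over $U\times\C^*$. It gives an arc $\gamma$ at $\beta$ and a nonzero element $h\in tR$. Put $\rho=\ord h$ and $c=\lc(h)$. The space $P_e$ is the limit of $(N_K)_{\le m}$, written in the basis $(h^Lz)^\alpha e_i$. It is therefore obtained from $\sigma_{\rho L}(N_K)_{\le m}$ by substituting $c^{-L}z$ for $z$. The latter space generates $J_{\rho L}$, by the choice of $m$. Proposition~\ref{prop:pure} gives
\begin{equation}\label{eq:point-e}
\Supp(W^\ell/WP_e)=c^L\cdot|Z_{\rho L}(\gamma)|.
\end{equation}
It remains to show that $y$ lies in this support for some $e$. Suppose that it does not.

The module $\sM\subseteq M[h^{\pm1}]$ has no $C$-torsion. On a chart $C'=C[I/g]$ of $S'$, with $0\ne g\in I$, the graded module $\bigoplus_kI^k\sM$ therefore defines the torsion-free module $\sM'=C'\sM\subseteq\sM\otimes_C\Frac C$. The tautological subbundle of $P\otimes C'$ maps to zero in $\sM'$, because it does so generically. For $e$ in the chart, $\sM'\otimes_{C'}\kappa(e)$ is thus a quotient of $W^\ell/WP_e$, and it vanishes at $y$.

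Now consider
\[
\bigoplus_{k\ge0}\kappa(y)\otimes_W\bigl(I^k\sM/\nn I^k\sM\bigr).
\]
This is a finite graded module over $\bigoplus I^k/\nn I^k$. We have just shown that its sheaf on the fiber of $S'$ over $\nn$ vanishes at every closed point. Hence $I^k\sM/\nn I^k\sM$ vanishes at $y$ for large $k$. But $\sM\simeq g^k\sM$ is a submodule of $I^k\sM$. By Lemma~\ref{lem:artin-rees}, the module $\sM/\nn\sM=(\gr^LM)\otimes\kappa(\beta)$ vanishes at $y$. This contradicts $y\in\Ch^L(M)_\beta$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:formula}]
We show by Noetherian induction on the ideal $\mathfrak a\subseteq B$ that $\Ch^L(M')_\beta\subseteq\Xi$ for $M'=M/\mathfrak aM$. We may assume that $\beta\in V(\mathfrak a)$.

If $\mathfrak a$ is not prime, choose $f,g\notin\mathfrak a$ with $fg\in\mathfrak a$. Then $fM'$ is a quotient of $M'/gM'$, and we conclude by (F1) and induction.

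If $\mathfrak a$ is prime, let $T\subseteq M'$ be the $(B/\mathfrak a)$-torsion, and choose $f\notin\mathfrak a$ with $fT=0$. Then $T\cap fM'=0$, so $M'$ embeds in $M'/T\oplus M'/fM'$. Induction applies to the second summand. To the first we apply Proposition~\ref{prop:arcs} over $B/\mathfrak a$, with $U=\{f\ne0\}$. On the resulting arcs, $M'/T$ and $M$ have the same generic fiber and hence the same spectral cycles.
\end{proof}

\begin{corollary}\label{cor:direct}
In Theorem~\ref{thm:converse}, we have $\mathrm{(a)\Leftrightarrow(b)\Leftrightarrow(c)\Rightarrow(d)\Rightarrow(e)}$.
\end{corollary}

\begin{proof}
A non-conic variety of dimension $n$ sweeps out a set of dimension $n+1$, so (a) implies (c) by \eqref{eq:sweep}. Under (c), Proposition~\ref{prop:walls} gives $Z_{\rho L}=\CC^L(Q/tQ)$ for all $\rho$. Since $Q/tQ$ is a quotient of $M_\beta$, equation \eqref{eq:sweep} gives $\Ch^L(M)_\beta\subseteq\Ch^L(M_\beta)$. The opposite inclusion follows from (F2). Thus (c) implies (b), which clearly implies (a). Finally, (d) says that $\Delta^L=0$ on every arc, and by \eqref{eq:defect} condition (e) says that $\Delta^L\le0$ on every arc.
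\end{proof}

\section{Upper semicontinuity of derived fibers}\label{sec:usc}

We pass from arcs to the whole parameter space by the method of \cite[Section~4]{Tan26}. Fix $L$ and $\Lambda$. For a field-valued point $B\to k$, let $\mu_j(k)$ be the coefficient of $\Lambda_k$ in $\CC^L(\Tor^B_j(M,k))$.

\begin{lemma}\label{lem:constructible}
Let $M$ be a family and $B'$ a finitely generated $B$-algebra that is a domain. Then $\mu_j$ is constant on the field-valued points of a dense open subset of $\Spec B'$.
\end{lemma}

\begin{proof}
Put $H_i=\Tor_i^B(M,B')$ and $G=\gr^LH_j$. After inverting an element of $B'$, Lemma~\ref{lem:generic} applies to $H_0,\ldots,H_j$. These modules are then flat, so the change-of-rings spectral sequence gives $\Tor_j^B(M,k)=H_j\otimes_{B'}k$. Its graded module is $G\otimes_{B'}k$.

Take a prime filtration of $G$, and localize $B'$ further so that its factors $W_{B'}/\mathfrak r$ are flat. Let $\mathfrak p\subset W$ be the ideal of $\Lambda$. If $\mathfrak r\subseteq\mathfrak pW_{B'}$, then equality holds, because the generic fiber of $G$ has dimension at most $n$. Such a factor contributes one to $\mu_j(k)$. Otherwise some element of $\mathfrak r$ has nonzero image in the free $B'$-module $(W/\mathfrak p)\otimes B'$. This image stays nonzero over a dense open set, on which the factor contributes zero.
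\end{proof}

By Noetherian induction, $\mu_j$ is constant on the strata of a finite stratification of $S$. Every closed point in the boundary of a stratum is the center of an arc with generic point in the stratum. Therefore a function of this kind is upper semicontinuous as soon as, on every arc, its value at the center is at least its generic value.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take an arc at $\beta$, and put $H_j=\Tor_j^B(M,R)$ and $\tau_j=\CC^L(0:_{H_j}t)$, with $\tau_{-1}=0$. By \eqref{eq:tor-support}, $H_j$ is the localization of an $L$-equidimensional family on a smooth curve. It satisfies \eqref{eq:tan} by Corollary~\ref{cor:direct}. The exact sequence
\[
0\longrightarrow H_j/tH_j\longrightarrow\Tor_j^B(M,\kappa(\beta))\longrightarrow(0:_{H_{j-1}}t)\longrightarrow0
\]
now gives
\begin{equation}\label{eq:higher}
\CC^L\bigl(\Tor_j^B(M,\kappa(\beta))\bigr)-\spc\CC^L\bigl(\Tor_j^B(M,K)\bigr)=\tau_j+\tau_{j-1}\ge0.
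\end{equation}
The map $\spc$ preserves effective cycles and sends $[\Lambda_K]$ to $[\Lambda]$. Hence $\mu_j(\beta)\ge\mu_j(K)$.
\end{proof}

\begin{corollary}\label{cor:morse}
Under \eqref{eq:product}, the function $\mu_j-\mu_{j-1}+\cdots+(-1)^j\mu_0$ is also upper semicontinuous.
\end{corollary}

\begin{proof}
All generic cycles are now combinations of the $[(\Lambda_i)_K]$, so $\spc$ preserves their coefficients. The alternating sum of the right-hand sides of \eqref{eq:higher} is the effective cycle $\tau_j$.
\end{proof}

\section{Necessity of equidimensionality}\label{sec:converse}

\subsection{Nonnegative weights}

Let $\theta\in\Q^{2n}$ have nonnegative entries; it need not be a weight. We scale it to be integral and grade $W$ by $\theta$. In this subsection the subscript $\le k$ refers to that grading. Let $\pi:\A^{2n}\to\Spec W_0$ be the projection to the coordinates of degree zero.

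Let $Y\subseteq\Spec W_0$ be irreducible and closed, with $e=n-\dim Y\ge0$. For a finite graded $W$-module $G$ of dimension at most $n$ that is killed by the ideal of $Y$, put
\[
\deg_YG=\lim_{k\to\infty}e!\,k^{-e}\dim_{\C(Y)}\bigl(G_{\le k}\otimes_{W_0}\C(Y)\bigr).
\]
By the Hilbert--Serre theorem, the limit exists, is additive, and is unchanged by shifts. For the coordinate ring of a conic variety, it is positive exactly when the variety has dimension $n$ and dominates $Y$. A graded prime filtration shows that $\deg_YG$ depends only on $[G]_n$. We extend $\deg_Y$ linearly to all conic $n$-cycles, with value zero on the varieties whose image is not $Y$.

\begin{lemma}\label{lem:positive}
Let $Z$ be an effective $n$-cycle that is not $\theta$-conic. Let $Y$ be maximal among the closures of the images of its non-conic components under $\pi$. Then $\deg_Y\delta_\theta Z>0$. In particular, $\delta_\theta Z$ has a positive coefficient.
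\end{lemma}

\begin{proof}
For a component $Z'$, the cycle $\delta_\theta Z'$ lies over $\overline{\pi(Z')}$, and it is zero if $Z'$ is conic. By maximality of $Y$, we may assume that $Z=V(\mathfrak p)$ is irreducible and that $Y=\overline{\pi(Z)}$.

The ring $O=(W/\mathfrak p)\otimes_{W_0}\C(Y)$ is a domain of dimension $e$ containing $W/\mathfrak p$. Let $O_{\le k}$ and $O_{>k}$ be the $\C(Y)$-spans of the monomials of degree at most $k$ and greater than $k$, respectively. The second is an ideal, and $O=O_{\le k}+O_{>k}$. The parts of degree at most $k$ in $W/\ini_\theta\mathfrak p$ and $W/\ini_{-\theta}\mathfrak p$ have generic ranks $\dim O_{\le k}$ and $\dim O/O_{>k}$ over $Y$. By \eqref{eq:in},
\begin{equation}\label{eq:degree-defect}
\deg_Y\delta_\theta Z=\lim_{k\to\infty}e!\,k^{-e}\dim\bigl(O_{\le k}\cap O_{>k}\bigr).
\end{equation}

Since $\mathfrak p$ is not homogeneous, it has an element whose lowest homogeneous part is not in $\mathfrak p$. Let $a$ be the degree of this part. Its image $g$ is a nonzero element of $O_{\le a}\cap O_{>a}$. For $m\ge1$ and $k=m(a+1)-1$, it follows that
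\[
g^mO_{\le m-1}\subseteq O_{\le k}\cap O_{>k}.
\]
Multiplication by $g^m$ is injective. As $O$ contains $e$ algebraically independent elements, $\dim O_{\le m-1}$ is bounded below by a positive multiple of $m^e$. Hence \eqref{eq:degree-defect} is positive.
\end{proof}

\begin{remark}\label{rem:lex}
For $L=F$, the cycle \eqref{eq:defect} is a combination of conormal varieties $T_Y^*\A^n$, since such cycles are preserved by specialization \cite{Sab85}. The number $\deg_Y$ is then the coefficient of $T^*_Y\A^n$. Thus Lemma~\ref{lem:positive} gives a semicontinuity statement for every flat family on a curve: among the $Y$ at which $\CC^F(M_\beta)$ and $\spc\CC^F(M_K)$ differ, each maximal one has the smaller coefficient in the special fiber. Example~\ref{ex:wkb} shows that the remaining coefficients can move by arbitrary amounts in either direction.
\end{remark}

\subsection{Segments of weights}

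Lemma~\ref{lem:positive} does not apply to a weight with entries of both signs. We reach such a weight along a segment that starts at a nonnegative one.

\begin{lemma}\label{lem:half-plane}
Let $\theta,\theta'\in\Q^{2n}$, where $\theta$ has nonnegative entries, and let $Z$ be an effective $n$-cycle. If $\Gamma=\ini_{\theta+c\theta'}Z$ is independent of $c\in\Q$, then $Z$ is $\theta'$-conic.
\end{lemma}

\begin{proof}
We may take $\theta$ and $\theta'$ integral. Note that $\Gamma$ is conic for both vectors. Let $Z_1$ be a component of $Z$, and let $Z_2$ be the closure of $\bigcup_{g\in\C^*}g^{\theta'}Z_1$. Let $\mathcal Z$ be the closure of the image of
\[
\C^*\times\C^*\times Z_1\longrightarrow\A^{2n}\times\A^1,\qquad(h,g,y)\longmapsto(h^\theta g^{\theta'}y,h).
\]
It is irreducible of dimension $\dim Z_2+1$. Its fiber $\mathcal Z_0$ over $h=0$ is nonempty because $\theta$ is nonnegative. Hence $\dim\mathcal Z_0=\dim Z_2$.

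A closed point of $\mathcal Z_0$ is the center of an arc whose generic point lies in the image. After a finite extension of $K$, the point is therefore the limit of $h^\theta g^{\theta'}y$ for some $h,g\in K^*$ and $y\in Z_1(K)$, with $a=\ord h>0$. Put $a'=\ord g$. Up to the two actions of $\C^*$, this limit is that of $t^{a\theta+a'\theta'}y$, which lies in $|\ini_{a\theta+a'\theta'}Z_1|\subseteq|\Gamma|$. Thus $\mathcal Z_0\subseteq|\Gamma|$. It follows that $\dim Z_2\le n$, so $Z_2=Z_1$.
\end{proof}

\begin{proposition}\label{prop:segment}
Fix a family and an arc. Let $L_0$ be a nonnegative weight. Let $L_1$ be a weight whose entries at the zero positions of $L_0$ are all nonnegative or all nonpositive. Put $L_s=(1-s)L_0+sL_1$. If $\Delta^{L_s}=0$ for all rational $s\in[0,1]$, then $Z_{\rho L_1}$ is $L_1$-conic for every $\rho>0$.
\end{proposition}

\begin{proof}
Call $s$ \emph{good} if every $Z_{\rho L_s}$ is $L_s$-conic. Lemma~\ref{lem:positive}, applied to the sum of the finitely many non-conic cycles $Z_{\rho L_0}$, shows that $0$ is good. We may therefore assume that $L_0$ and $L_1$ span a plane. Let $\TT\subseteq(\C^*)^{2n}$ be the corresponding two-dimensional torus.

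The arrangement of Proposition~\ref{prop:walls} induces an arrangement of lines in this plane. Choose rational numbers $0=s_0<\cdots<s_q=1$ such that the open sector $\Sigma_i$ between $L_{s_i}$ and $L_{s_{i+1}}$ contains no vertex of the arrangement and no vector parallel to one of its lines. A line that meets $\Sigma_i$ then has the form $\{\phi=1\}$, with $\phi$ linear and positive on $\Sigma_i$. Every ray in $\Sigma_i$ crosses it, and the spectral cycle has a single value $Z_\phi$ on its intersection with $\Sigma_i$. This cycle is conic for the direction $\eta$ of the line. Off these lines, the spectral cycles in $\Sigma_i$ are $\TT$-stable. Assuming that $s_i$ is good, we prove that $s_{i+1}$ is good.

\emph{Step 1: each $Z_\phi$ is $L_{s_i}$-conic.} If $\phi(L_{s_i})=0$, then $L_{s_i}$ is proportional to $\eta$. Otherwise the line meets the ray of $L_{s_i}$ at a weight $\omega$. Orienting $\eta$ into the sector, we have $Z_\phi=\ini_\eta Z_\omega$ by \eqref{eq:walls}. The cycle $Z_\omega$ is $L_{s_i}$-conic, and hence so is $Z_\phi$.

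\emph{Step 2: each $Z_\phi$ is $\TT$-stable.} Put $Z=\sum_\phi Z_\phi$, and fix a rational $s\in(s_i,s_{i+1})$. By Step~1,
\[
0=\Delta^{L_s}=\delta_{L_s}Z=\delta_\theta Z\qquad\text{for every }\theta=L_s+cL_{s_i},\ c\in\Q.
\]
We can choose $c$ so that $\theta$ or $-\theta$ is nonnegative. If $i>0$, the value $c=-s/s_i$ gives $\theta=(1-s/s_i)L_0$. If $i=0$, the hypothesis on $L_1$ allows us to take $c$ very large or very negative. Since $\delta_{-\theta}=-\delta_\theta$, Lemma~\ref{lem:positive} shows that $Z$ is $\theta$-conic. The vectors $\theta$ and $L_{s_i}$ span the plane, so every component of $Z$ is $\TT$-stable.

\emph{Step 3: $s_{i+1}$ is good.} All spectral cycles in $\Sigma_i$ are now $\TT$-stable. By \eqref{eq:walls} they do not change across the lines, so they equal one cycle $\Gamma$. Let $\omega=\rho L_{s_{i+1}}$. For each $c\in\Q$, the weight $\omega+\epsilon(L_0+cL_{s_{i+1}})$ lies in $\Sigma_i$ when $\epsilon>0$ is small. Hence $\ini_{L_0+cL_{s_{i+1}}}Z_\omega=\Gamma$ for all $c$. By Lemma~\ref{lem:half-plane}, $Z_\omega$ is $L_{s_{i+1}}$-conic.
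\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Corollary~\ref{cor:direct} gives the implications that hold for all weights. Let $L$ be nonnegative, and suppose that (c) fails on some arc. By Lemma~\ref{lem:positive}, $\Delta^L$ has a positive coefficient, so (e) fails by \eqref{eq:defect}.

Now suppose that (d) holds throughout $\mathcal C$, and let $L_1\in\mathcal C$. Take $L_0=(\one,\one)$ for the first two sets and $L_0=F$ for the third. The rational points of the segment from $L_0$ to $L_1$ lie in $\mathcal C$, and the sign hypothesis of Proposition~\ref{prop:segment} holds. Hence (c), and therefore (a), holds for $L_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Flatness makes the Tor term vanish on every arc. Under \eqref{eq:product}, formula \eqref{eq:tan} shows that each $\mu_0^{L,\Lambda_i}$ has equal special and generic values on every arc. Both it and its negative are then upper semicontinuous, so it is constant on the connected scheme $S$.

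Conversely, suppose that $\CC^L(M_\beta)=\Gamma$ for all $\beta$, and pull $M$ back to a smooth affine curve. By Lemma~\ref{lem:generic}, the relative characteristic variety equals $|\Gamma|\times U$ over a dense open subset $U$ of the curve. Lemma~\ref{lem:constructible} then gives $\CC^L(M_K)=\Gamma_K$. Thus (d) holds at every point and for every $L\in\mathcal C$. By Theorem~\ref{thm:converse} so does (b), which means that $\Ch^L(M)=|\Gamma|\times S$.
\end{proof}

\begin{example}\label{ex:negative}
Let $n=2$, $B=\C[b]$, and $L=L(2)$, so that $u=(0,-1)$ and $v=(1,2)$. Consider
\[
M=D_B\big/\bigl(D_B(b\partial_1-1)+D_B(x_2-b^2)\bigr).
\]
We have $M_0=0$. On an arc at $0$, multiplication by $t$ is surjective on the Noetherian module $M_R$, so the Tor term vanishes. Also $\CC^L(M_K)=0$, because either $M_K=0$ or $\ini_L(x_2-b^2)=-b^2$ is a unit. Hence (d) holds at $0$.

On the arc $b=t$, put $\xi_1'=t\partial_1$ and $x_2'=t^{-1}x_2$. The relations become $\xi_1'-1$ and $x_2'-t$, and the quotient of the rescaled algebra by them is free over $R$. Therefore $Z_L=[\xi_1=1,\ x_2=0]$. This cycle is not conic, so (a) fails.

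Nor can (e) replace (d) in the last assertion of Theorem~\ref{thm:converse}. For $n=1$, the family $D_B/D_B(x-b)$ satisfies (e) at $0$ for all weights, but violates (a) when $u<0$.
\end{example}

\section{Hypergeometric and contiguous families}\label{sec:contiguous}

\begin{proof}[Proof of Theorem~\ref{thm:contiguous}]
Let $c$ be a contiguity operator with shift $a$. Its image is a $D_B$-submodule of $M$, isomorphic to $M$ with the parameters translated. By (F1), the closed set $\Ch^L(M)$ is mapped into itself by $(y,\beta)\mapsto(y,\beta-a)$. Since $-\N a$ is Zariski dense in $\C a$, it is stable under translation by $\C a$. The shifts span $\C^d$, so
\[
\Ch^L(M)=\Lambda^L\times\C^d
\]
for a closed set $\Lambda^L\subseteq\A^{2n}$.

By Lemma~\ref{lem:generic}, we have $\Lambda^L=\Ch^L(M_\beta)$ for $\beta$ in a dense open set. That set contains a point with holonomic fiber, so $\Lambda^L$ is empty or of pure dimension $n$. For the weight $(\one,\one)$, fact (F2) now shows that every fiber is holonomic. Thus $M$ is a family satisfying \eqref{eq:product} for every weight. Corollary~\ref{cor:direct} gives $\Ch^L(M_\beta)=\Lambda^L$ for all $\beta$. The semicontinuity assertions follow from Theorem~\ref{thm:general} and Corollary~\ref{cor:morse}.

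It remains to treat $A$-hypergeometric systems. Put $M=D/DI_A$, and let $b_i$ act by right multiplication by $E_i$. This is well defined because $I_A$ is $A$-graded. It makes $M$ a cyclic $D_B$-module with fibers $M_A(\beta)$. Right multiplication by $\partial_j$ is injective on $M=\C[x]\otimes\C[\N A]$, since $\C[\N A]$ is a domain. The relation $E_i\partial_j=\partial_j(E_i-a_{ij})$ shows that it is a contiguity operator whose shift is minus the $j$th column of $A$. These columns span $\C^d$.

Finally, use the weight $(\one,0)$, which corresponds to $F$ under the Fourier transform. The characteristic variety of $M_A(\beta)$ for this weight lies in
\begin{equation}\label{eq:conormals}
\{(x,\xi):\xi\in V(I_A),\ \textstyle\sum_ja_{ij}x_j\xi_j=0\text{ for }1\le i\le d\}.
\end{equation}
This is the union of the conormal bundles of the finitely many torus orbits in $V(I_A)$, so it has dimension $n$. Hence $M_A(\beta)$ is holonomic, and $M$ is contiguous.
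\end{proof}

For this $M$, the modules $\Tor_j^B(M,\kappa(\beta))$ are the Euler--Koszul homology modules of $\C[\N A]$ introduced in \cite{MMW05}.

\begin{example}\label{ex:contiguous}
Let $H$ be a holonomic module over $D\otimes\C(b_1,\ldots,b_d)$ that has contiguity operators for the standard basis vectors. Every finite $D_B$-submodule $M$ that spans $H$ is contiguous. Indeed, each operator preserves $M$ after multiplication by a common denominator, and the general fibers are holonomic by Lemma~\ref{lem:generic}.

By Bernstein's theorems \cite[Chapter~1]{Bjo79}, this covers the modules $D_B\,mf_1^{b_1}\cdots f_d^{b_d}$, where $m$ is an element of any holonomic module. It also covers lattices in the twisted de Rham cohomology of the integrals
\[
\int e^{g(x,y)}f_1(x,y)^{b_1}\cdots f_d(x,y)^{b_d}\,dy
\]
for arbitrary polynomials $g$ and $f_i\ne0$. Contiguity is preserved by automorphisms of $D$, so Theorem~\ref{thm:contiguous} holds in every polynomial coordinate system.
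\end{example}

\begin{example}\label{ex:moving}
Theorem~\ref{thm:general} also allows the toric ideal to vary. Let $I\subseteq B'[\partial]$ be an $A$-graded ideal such that each closed fiber $V(I_c)$ has finitely many torus orbits. Let $L$ be projective, with $v$ in the row span of $A$. Then $I$ is $L$-homogeneous, so the fibers of the relative characteristic variety of
\[
D\big/\bigl(DI_c+\textstyle\sum_iD(E_i-\beta_i)\bigr)
\]
lie in the sets \eqref{eq:conormals} for $I_c$. The case $L=(\one,0)$ shows that these modules are holonomic. Their multiplicities are thus upper semicontinuous jointly in $(c,\beta)$. Condition \eqref{eq:product} fails already for $I_c=(\partial_1\partial_3-c\,\partial_2^2)$ and $L=F$, since the conormal variety of the quadric moves with $c$.
\end{example}

\section{Characteristic cycles of Gevrey irregularity}\label{sec:gevrey}

We use two theorems on a holonomic module $N$. First, Mebkhout \cite{Meb90} proved that the $I_{1,s}(N)$ form an increasing filtration in the category of perverse sheaves. Hence the quotient $I_{a,s}(N)$ is perverse, and its characteristic cycle is effective.

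Second, the index theorem of Laurent and Mebkhout \cite[Theorem~2.3.1 and Section~2.4]{LM99} computes the Euler characteristics of its stalks; see also \cite{Lau04}. Up to a fixed sign, they are the difference of the local Euler obstructions of $\CC^{L(s^+)}(N)$ and $\CC^{L(a^+)}(N)$. Here $s^+$ and $a^+$ are rational numbers slightly larger than $s$ and $a$. The characteristic cycle of a constructible complex depends additively on its stalkwise Euler characteristic \cite[Section~9.7]{KS90}. Thus there is an additive map $\Psi$ on cycles, independent of $N$, such that
\begin{equation}\label{eq:index}
\CC(I_{a,s}(N))=\Psi\bigl(\CC^{L(s^+)}(N)\bigr)-\Psi\bigl(\CC^{L(a^+)}(N)\bigr)\ge0.
\end{equation}
As in \cite[Section~6]{Tan26}, we apply this positivity to the Tor module.

\begin{proof}[Proof of Theorem~\ref{thm:gevrey}]
Apply Proposition~\ref{prop:walls} to the constant family with fiber $M_0$. It shows that $\Ch^{L(r)}(M_0)$ is $V$-conic for $r$ outside a finite set $\Sigma$. By Theorem~\ref{thm:contiguous}, the same holds for every $M_\beta$, with the same $\Sigma$. Equation \eqref{eq:walls} for the constant family with fiber $M_\beta$ then shows that $\CC^{L(r)}(M_\beta)$ is constant on each interval of $r$ that avoids $\Sigma$. Hence $a^+$ and $s^+$ can be chosen independently of $\beta$. By \eqref{eq:index} and Lemma~\ref{lem:constructible}, the cycle $\CC(I_{a,s}(M_\beta))$ is constant on the strata of a finite stratification of $\C^d$.

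Take an arc at $\beta$, and put $T=\Tor_1^R(M_R,\C)$. For each $r$, and for the image $\beta'$ of a general point of the curve, \eqref{eq:tan} reads
\[
\CC^{L(r)}(M_\beta)-\CC^{L(r)}(M_{\beta'})=\CC^{L(r)}(T).
\]
In particular, the same $a^+$ and $s^+$ serve for the holonomic module $T$. Applying \eqref{eq:index} to the three modules, we obtain
\[
\CC(I_{a,s}(M_\beta))-\CC(I_{a,s}(M_{\beta'}))=\CC(I_{a,s}(T))\ge0.
\]
The arc criterion of Section~\ref{sec:usc} completes the proof.
\end{proof}

\end{document}
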